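# Continuous Imaginarity Measures and Real Superchannels with Memory for Gaussian Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imaginarity is a resource for quantum channels as well as for quantum states. For Gaussian channels, Zhang, Hou and Qi obtained measures that are either discontinuous or monotone only under a proper subset of their real superchannels. In this paper, we construct a faithful and continuous measure $\mathcal I_\mu^{GC}$, given by a determinant formula, that is monotone under all of their real superchannels. We also allow arbitrary Gaussian pre-processing and quantum memory, and characterize the real and the imaginarity breaking superchannels in this larger class. The measure stays monotone whenever the pre-processing injects no photons, and otherwise obeys a sharp inequality governed by the gain. A limiting measure $\mathcal I_\infty^{GC}$ is monotone under the whole larger class of real superchannels. Its discontinuity is unavoidable: a semigroup of real pre-processings admits a continuous measure if and only if it injects a bounded number of photons. As an application, we show that the imaginarity of the Quantum Brownian Motion channel vanishes at long times at every temperature.

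## I. Introduction

A quantum resource theory specifies free objects and free operations, and quantifies a resource by functions that free operations cannot increase. In the resource theory of imaginarity, introduced by Hickey and Gour [1], the free states have real density matrices in a fixed basis. For continuous-variable systems, Xu [2] determined the real Gaussian states and real Gaussian channels in the Fock basis. Zhang, Hou and Qi [3] gave a determinant measure for Gaussian states, which is discontinuous in the displacement.

The closest work to ours is Ref. [4], where Zhang, Hou and Qi extended this theory to Gaussian channels. They characterized real superchannels and proposed three measures. Two of them, $\mathcal I_s^{GC}$ and $\mathcal I_d^{GC}$, are monotone under all their real superchannels, but the first requires an optimization over states and the second is integer valued. The third, $\mathcal I_c^{GC}$, is explicit and continuous, but needs a second framework with fewer free operations. Moreover, the superchannels of Ref. [4] are those of Xu [5], which have no memory and only a passive unitary before the channel. A general superchannel has both arbitrary pre-processing and memory [6].

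In finite dimensions, memory has been treated. Wu *et al.* [7] studied Choi-state measures, including a relative entropy that is monotone under a subclass of real superchannels. Luo *et al.* [8] proved that the diamond distance between a channel and its conjugate is monotone under all superchannels preserving real channels. These measures are not formulas in the parameters of a Gaussian channel. They also take the channels with real Kraus operators as free, and so do not vanish on all the real Gaussian channels of Refs. [2, 4].

In this paper, we show that the second framework of Ref. [4] is unnecessary: one explicit measure is faithful, continuous and monotone under all real superchannels considered there (Theorem 5). We then extend the theory to Gaussian superchannels with memory. Our construction combines two known ideas: measuring a channel resource by a divergence from the free set [9], and using the relative entropy of Wigner functions [10].

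The paper is arranged as follows. Section II fixes notation. Section III describes real Gaussian superchannels with memory, constructs the measures, determines when continuity is possible, and gives examples. Section IV treats Quantum Brownian Motion, and Section V concludes.

## II. Preliminaries

This section collects what we need about Gaussian states, channels and superchannels.

### A. Gaussian states

We order the quadratures of $n$ modes as $(\hat Q_1,\dots,\hat Q_n,\hat P_1,\dots,\hat P_n)$. Accordingly, a vector $d\in\mathbb R^{2n}$ has blocks $d_1,d_2$, and a $2n\times2n$ matrix $T$ has blocks $T_{11},T_{12},T_{21},T_{22}$. Put
$$\Omega=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad \Sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.$$
For a composite system, $\Omega$ denotes the direct sum of the forms of its parts.

A Gaussian state $\rho(d,\nu)$ has mean $d$ and a covariance matrix (CM) $\nu$ with $\nu+i\Omega\ge0$. This implies $\nu>0$ and $\det\nu\ge1$. The vacuum is $\rho(0,I)$, and the mean photon number is $(\operatorname{Tr}\nu+|d|^2-2n)/4$. The Wigner function of $\rho(d,\nu)$ is the normal law $\mathcal N(d,\nu)$. The state is real if and only if $d_2=0$ and $\nu_{12}=0$ [2]. We call any normal law with these two properties real.

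For $\mu>1$, let $\omega_\mu$ be the product of $n$ two-mode squeezed vacua, with zero mean and CM
$$\begin{pmatrix}\mu I&\sqrt{\mu^2-1}\,\Sigma\\ \sqrt{\mu^2-1}\,\Sigma&\mu I\end{pmatrix}.$$
It is a real state.

### B. Gaussian quantum channels

An $n$-mode Gaussian channel $\phi=\phi(T,N,d)$ sends $\rho(d_0,\nu)$ to $\rho(Td_0+d,\,T\nu T^{\rm T}+N)$, where
$$N+i\Omega-iT\Omega T^{\rm T}\ge0.\tag{1}$$
The set of these channels is $\mathcal{GC}_n$. Continuity on $\mathcal{GC}_n$ always refers to the parameters $(T,N,d)$.

The channel is real if it maps real Gaussian states to real Gaussian states. By Ref. [2], this is equivalent to
$$d_2=0,\quad N_{12}=0,\quad T_{21}=0,\quad\text{and}\quad(T_{12}=0\ \text{ or }\ T_{22}=0).\tag{2}$$
A real channel is *covariant real* if $T_{12}=0$ and *completely real* if $T_{22}=0$. The set of real channels is $\mathcal{RGC}_n$.

On Wigner functions, $\phi$ acts as the random map $x\mapsto Tx+d+\eta$ with independent noise $\eta\sim\mathcal N(0,N)$. This map makes sense whenever $N\ge0$, even if Eq. (1) fails. We then call $(T,N,d)$ a *kernel*, and call it real if Eq. (2) holds. For a Gaussian state $\rho$ of at least $n$ modes, $\psi[\rho]$ denotes the normal law obtained by applying the kernel $\psi$ to the first $n$ modes of its Wigner function.

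### C. Gaussian superchannels

By a Gaussian superchannel we mean a map on $\mathcal{GC}_n$ of the form
$$\Phi(\phi)=\phi_2\circ(\phi\otimes{\rm id})\circ\phi_1,\tag{3}$$
where $\phi_1,\phi_2$ are arbitrary Gaussian channels and ${\rm id}$ acts on any finite number of memory modes.

Let $z$ and $w$ be the Wigner variables of the overall input and output, and let $x$ and $y$ be those entering and leaving $\phi$. Eliminating the memory gives
$$x=Bz+b+\xi,\qquad w=Ay+Dz+c+\zeta,\tag{4}$$
where $(\xi,\zeta)$ is centered normal noise with covariance $\begin{pmatrix}X&Z\\Z^{\rm T}&Y\end{pmatrix}$. Hence $\Phi(\phi)=\phi'(T',N',d')$ with
$$\begin{aligned}T'&=ATB+D,\qquad d'=Ad+ATb+c,\\ N'&=ANA^{\rm T}+ATXT^{\rm T}A^{\rm T}+ATZ+(ATZ)^{\rm T}+Y.\end{aligned}\tag{5}$$
The same formulas define $\Phi$ on kernels.

On a vacuum input, $\Phi$ feeds the state $\rho(b,BB^{\rm T}+X)$ into the channel. We define its *gain* by
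$$g=\|BB^{\rm T}+X\|\ge1,\tag{6}$$
where $\|\cdot\|$ is the operator norm. We call $\Phi$ *passive* if this state is the vacuum, that is, if $g=1$ and $b=0$. This places no restriction on $\phi_2$. The superchannels of Refs. [4, 5] have $D=X=Z=0$, $b=0$ and $B$ orthogonal symplectic, so they are all passive.

We use two further notations. The equation $E\otimes F=0$ abbreviates "$E=0$ or $F=0$". The classical relative entropy is $K(\cdot\|\cdot)$. It does not increase when the same random map is applied to both arguments. For $V,\tilde V>0$,
$$2K\big(\mathcal N(a,V)\|\mathcal N(\tilde a,\tilde V)\big)=\operatorname{Tr}\tilde V^{-1}\big[V+(a-\tilde a)(a-\tilde a)^{\rm T}\big]-2n+\ln\frac{\det\tilde V}{\det V},$$
and $K=+\infty$ if $V>0$ and $\tilde V$ is singular.

## III. A unified framework for the imaginarity of Gaussian channels

As in Ref. [4], a superchannel is real if it maps $\mathcal{RGC}_n$ into itself. We consider three classes,
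$$\mathcal{RGSC}_n\subset\mathcal{RGSC}_n^{\rm pas}\subset\mathcal{RGSC}_n^{\rm all}.$$
They consist of the real superchannels of Ref. [4], the passive real superchannels, and all real superchannels of the form (3), respectively.

### A. Real Gaussian superchannels with memory

We first determine which parameters occur in Eq. (5). The result is a Gaussian version of the theorem that semicausal channels are semilocalizable [11].

**Theorem 1.** *Real parameters $A,B,D,X=X^{\rm T},Y=Y^{\rm T},Z,b,c$ arise from a Gaussian superchannel if and only if*
$$\begin{pmatrix}H_a&H_b\\H_b^\dagger&H_c\end{pmatrix}:=\begin{pmatrix}X+i\Omega-iB\Omega B^{\rm T}&Z-iB\Omega D^{\rm T}\\ Z^{\rm T}-iD\Omega B^{\rm T}&Y+i\Omega-iA\Omega A^{\rm T}-iD\Omega D^{\rm T}\end{pmatrix}\ge0.\tag{7}$$

*Proof.* For a superchannel, the map $(z,y)\mapsto(x,w)$ in Eq. (4) is a $2n$-mode Gaussian channel, and Eq. (7) is its condition (1).

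Conversely, assume Eq. (7). Then $(B,X,0)$ is a channel. Every Gaussian channel has a Gaussian unitary dilation with finitely many vacuum modes [12]. So there is a symplectic matrix $\begin{pmatrix}B&E\\B_m&E_m\end{pmatrix}$ with $X=EE^{\rm T}$, and therefore $H_a=E(I+i\Omega)E^{\rm T}$.

With $H_a^+$ the pseudoinverse, Eq. (7) gives $H_aH_a^+H_b=H_b$ and $H_c\ge H_b^\dagger H_a^+H_b$. Put $G=E^{\rm T}H_a^+H_b$ and $F^{\rm T}=\operatorname{Re}G-\Omega\operatorname{Im}G$. Since $(I+i\Omega)\Omega=-i(I+i\Omega)$, we have $(I+i\Omega)F^{\rm T}=(I+i\Omega)G$. Thus the real matrix $F$ satisfies
$$E(I+i\Omega)F^{\rm T}=H_b,\qquad F(I+i\Omega)F^{\rm T}=H_b^\dagger H_a^+H_b.$$
The first identity says that $Z=EF^{\rm T}$ and $B\Omega D^{\rm T}+E\Omega F^{\rm T}=0$. So the rows of $(D,F)$ are symplectically orthogonal to those of $(B,E)$, and $(D,F)=A_m(B_m,E_m)$ for some real matrix $A_m$.

Let $\phi_1$ be the dilation, with its environment kept as memory, followed by the displacement $b$. Let $\phi_2$ have parameters $\big((A,A_m),\,Y-FF^{\rm T},\,c\big)$. As $A_m\Omega A_m^{\rm T}=D\Omega D^{\rm T}+F\Omega F^{\rm T}$, condition (1) for $\phi_2$ reads $H_c-F(I+i\Omega)F^{\rm T}\ge0$, which holds. This circuit has the prescribed parameters. $\square$

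We now derive the conditions for $\Phi$ to be real, using the following fact. If $EGF=0$ for all $G$ in a nonempty open set of symmetric matrices, then $E\otimes F=0$. Indeed, by linearity the identity holds for every $G=uu^{\rm T}$, and if $E,F\ne0$ one can choose $u$ with $Eu\neq0$ and $F^{\rm T}u\ne0$.

Every $T$ allowed by Eq. (2) occurs in a real channel, with any $d_1$ and all sufficiently large $N_{11},N_{22}$. Taking $T=0$, the requirement $d_2'=0$ forces $A_{21}=0$ and $c_2=0$. Given these, put $U=A_{11}T_{12}+A_{12}T_{22}$. For real $\phi$, Eq. (5) becomes
$$\begin{aligned}
d_2'&=A_{22}T_{22}b_2,\qquad T_{21}'=A_{22}T_{22}B_{21}+D_{21},\\
T_{12}'&=A_{11}T_{11}B_{12}+UB_{22}+D_{12},\qquad T_{22}'=A_{22}T_{22}B_{22}+D_{22},\\
N_{12}'&=A_{12}N_{22}A_{22}^{\rm T}+Y_{12}+A_{11}T_{11}Z_{12}+UZ_{22}+(A_{22}T_{22}Z_{21})^{\rm T}\\
&\quad+(A_{11}T_{11}X_{12}+UX_{22})(A_{22}T_{22})^{\rm T}.
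\end{aligned}\tag{8}$$
In $d_2'$, $T_{21}'$ and $N_{12}'$, the parts of degree $0$, $1$ and $2$ in $T$ must vanish separately. The degree-zero part of $N_{12}'$ gives $Y_{12}=0$ and $A_{12}\otimes A_{22}=0$. The term containing $X_{22}$ then vanishes automatically, because $T_{12}\otimes T_{22}=0$. Varying the blocks of $T$, we find that $d_2',T_{21}',N_{12}'$ vanish for all real $\phi$ exactly when
$$A_{21}=D_{21}=Y_{12}=0,\qquad c_2=0,\tag{9}$$
$$A_{22}\otimes(A_{12},B_{21},Z_{21},b_2)=0,\qquad A_{11}\otimes A_{22}\otimes X_{12}=0,\tag{10}$$
$$A_{11}\otimes(Z_{12},Z_{22})=0,\qquad A_{12}\otimes Z_{22}=0.\tag{11}$$

It remains to impose $T_{12}'\otimes T_{22}'=0$. A real vector space is not the union of two proper affine subspaces. Hence one of $T_{12}',T_{22}'$ must vanish identically on the space $T_{21}=T_{22}=0$, and likewise on the space $T_{21}=T_{12}=0$. By Eq. (8), these two requirements are
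$$D_{22}=0\quad\text{or}\quad\big[D_{12}=0,\ A_{11}\otimes(B_{12},B_{22})=0\big],\tag{12}$$
$$\big[D_{22}=0,\ A_{22}\otimes B_{22}=0\big]\quad\text{or}\quad\big[D_{12}=0,\ A_{11}\otimes B_{12}=A_{12}\otimes B_{22}=0\big].\tag{13}$$
We have proved the following.

**Theorem 2.** *A Gaussian superchannel is real if and only if it satisfies Eqs. (9)–(13).*

If $D=X=Z=0$, $b=0$ and $B$ is orthogonal, then $B_{21}=0$ implies $B_{12}=0$, and Theorem 2 reduces to Theorem 1 of Ref. [4]. The next result extends Theorem 2 of that paper. A superchannel is *imaginarity breaking* if it maps $\mathcal{GC}_n$ into $\mathcal{RGC}_n$.

**Theorem 3.** *A Gaussian superchannel is imaginarity breaking if and only if Eq. (9) holds, $A_{22}=0$, $A\otimes(Z_{12},Z_{22})=0$, and*
$$D_{22}=0\quad\text{or}\quad\big[D_{12}=0,\ A\otimes(B_{12},B_{22})=0\big].$$

*Proof.* Taking $T=0$ and varying $d$ shows that $A_{21}=A_{22}=0$ and $c_2=0$ are necessary. Given these, every channel has $d_2'=0$, $T_{21}'=D_{21}$, $T_{22}'=D_{22}$ and
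$$T_{12}'=(A_{11},A_{12})\,T\binom{B_{12}}{B_{22}}+D_{12},\qquad N_{12}'=(A_{11},A_{12})\,T\binom{Z_{12}}{Z_{22}}+Y_{12}.$$
Since $T$ is arbitrary, Eq. (2) is equivalent to the stated conditions. $\square$

### B. Imaginarity measures of Gaussian channels

We keep the two axioms of Ref. [4].

**Definition 4.** Let $\mathcal{FO}$ be a set of real Gaussian superchannels. A function $\mathcal I:\mathcal{GC}_n\to[0,\infty)$ is an *imaginarity measure for $\mathcal{FO}$* if:

(GC1) $\mathcal I(\phi)=0$ exactly when $\phi$ is real;

(GC2) $\mathcal I(\Phi(\phi))\le\mathcal I(\phi)$ for all $\Phi\in\mathcal{FO}$ and $\phi\in\mathcal{GC}_n$.

**A continuous and computable measure**

Fix $\mu>1$. For $\phi(T,N,d)\in\mathcal{GC}_n$, put
$$s=\mu-\mu^{-1},\qquad V=N+\mu^{-1}TT^{\rm T},\qquad M=V_{22}+sT_{21}T_{21}^{\rm T}+d_2d_2^{\rm T}.$$
Here $V\ge\mu^{-1}(N+TT^{\rm T})>0$, because $N+TT^{\rm T}$ is the output CM for a vacuum input. Define
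$$\Lambda_1=\frac{\det(V_{11}+sT_{12}T_{12}^{\rm T})\,\det M}{\det V},\qquad \Lambda_2=\frac{\det V_{11}\,\det(M+sT_{22}T_{22}^{\rm T})}{\det V}.\tag{14}$$

**Theorem 5.** *For every $n\ge1$ and $\mu>1$, the function*
$$\mathcal I_\mu^{GC}(\phi)=\tfrac12\ln\min\{\Lambda_1,\Lambda_2\}\tag{15}$$
*has the following properties.*

(1) *It is a continuous imaginarity measure for $\mathcal{RGSC}_n^{\rm pas}$, and in particular for $\mathcal{RGSC}_n$.*

(2) *If $\Phi\in\mathcal{RGSC}_n^{\rm all}$ has gain $g$ and $b=0$, then*
$$\mathcal I_\mu^{GC}(\Phi(\phi))\le\mathcal I_{g\mu}^{GC}(\phi).\tag{16}$$
*For arbitrary $b$ and every $\varepsilon>0$,*
$$\mathcal I_\mu^{GC}(\Phi(\phi))\le(1+\varepsilon)\,\mathcal I^{GC}_{g\mu+|b|^2/\varepsilon}(\phi).\tag{17}$$

The proof rests on two lemmas. For a channel $\phi$ and a kernel $\psi=(\tilde T,\tilde N,\tilde d)$, define
$$\mathcal D_\mu(\phi\|\psi)=K\big(\phi[\omega_\mu]\,\|\,\psi[\omega_\mu]\big).$$
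Under $\omega_\mu$, the Wigner variable of the first $n$ modes is $\beta+\xi_0$. Here $\beta\sim\mathcal N(0,sI)$ is a linear function of the other $n$ modes, and $\xi_0\sim\mathcal N(0,\mu^{-1}I)$ is independent of them. Write $\delta T=T-\tilde T$, $\delta d=d-\tilde d$ and $\tilde V=\tilde N+\mu^{-1}\tilde T\tilde T^{\rm T}$. Conditioning on the other modes gives
$$2\mathcal D_\mu(\phi\|\psi)=\operatorname{Tr}(\tilde V^{-1}S)-2n+\ln\frac{\det\tilde V}{\det V},\qquad S=V+s\,\delta T\,\delta T^{\rm T}+\delta d\,\delta d^{\rm T}.\tag{18}$$
The value is $+\infty$ if $\tilde V$ is singular.

**Lemma 6.** *$\mathcal I_\mu^{GC}(\phi)=\min_\psi\mathcal D_\mu(\phi\|\psi)$, where $\psi$ ranges over real kernels. More precisely, the minima over covariant real and completely real kernels are $\frac12\ln\Lambda_1$ and $\frac12\ln\Lambda_2$, respectively.*

*Proof.* For real $\psi$, Eq. (2) gives $\tilde V_{12}=0$. Applying $t-1\ge\ln t$ to the eigenvalues of $\tilde V_{jj}^{-1}S_{jj}$ in Eq. (18) yields
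$$2\mathcal D_\mu(\phi\|\psi)\ge\ln\frac{\det S_{11}\det S_{22}}{\det V},$$
with equality if $\tilde V_{jj}=S_{jj}$ for $j=1,2$.

If $\psi$ is covariant real, then $S_{11}\ge V_{11}+sT_{12}T_{12}^{\rm T}$ and $S_{22}\ge M$. If $\psi$ is completely real, then $S_{11}\ge V_{11}$ and $S_{22}=M+sT_{22}T_{22}^{\rm T}$. This proves both lower bounds.

To attain them, obtain $\tilde T$ from $T$ by setting $T_{21},T_{12}$ (respectively $T_{21},T_{22}$) to zero. Take $\tilde d=(d_1,0)$, $\tilde N_{12}=0$ and
$$\tilde N_{jj}=(N+\mu\,\delta T\,\delta T^{\rm T}+\delta d\,\delta d^{\rm T})_{jj}\ge0.$$
Then the bounds on $S_{jj}$ are equalities. Since $(TT^{\rm T})_{jj}=(\tilde T\tilde T^{\rm T}+\delta T\,\delta T^{\rm T})_{jj}$, we also have $\tilde V_{jj}=S_{jj}$. $\square$

The second lemma says that $\omega_u$ is an optimal Gaussian probe for every pair of maps. A related optimality result for quantum divergences between phase-insensitive channels appears in Ref. [13].

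**Lemma 7.** *Let $\rho$ be a Gaussian state whose first $n$ modes have mean $b$ and CM $W\le uI$, with $u>1$. For every channel $\phi$, kernel $\psi$ and $\varepsilon>0$,*
$$K(\phi[\rho]\,\|\,\psi[\rho])\le(1+\varepsilon)\,\mathcal D_{u+|b|^2/\varepsilon}(\phi\|\psi).$$
*If $b=0$, then $K(\phi[\rho]\,\|\,\psi[\rho])\le\mathcal D_u(\phi\|\psi)$.*

*Proof.* Put $v=u+|b|^2/\varepsilon$, and let $V,\tilde V$ be formed with parameter $v$. We may assume $\tilde V>0$.

Let $\Gamma$ be the CM of $\rho$. As $\Gamma\pm i\Omega\ge0$, the Hermitian matrix $\Gamma^{-1/2}i\Omega\Gamma^{-1/2}$ has square at most $I$. This gives $\Gamma^{-1}\le\Omega^{\rm T}\Gamma\Omega$. If $J$ is the inclusion of the coordinates of the first $n$ modes, then
$$J^{\rm T}\Gamma^{-1}J\le\Omega^{\rm T}W\Omega\le vI.$$
Thus $\|\Gamma^{-1/2}J\|^2\le v$, which means $\Gamma\ge v^{-1}JJ^{\rm T}$.

Consequently, the Wigner variable of $\rho$ can be written as $(\beta+\xi_0,r)$, where $\xi_0\sim\mathcal N(0,v^{-1}I)$ is independent of the normal vector $(\beta,r)$. The vector $\beta$ has mean $b$ and covariance $W-v^{-1}I$. Retaining $\beta$ along with the output can only increase the relative entropy. Given $(\beta,r)$, the two outputs have laws $\mathcal N(T\beta+d,V)$ and $\mathcal N(\tilde T\beta+\tilde d,\tilde V)$. Hence
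$$K(\phi[\rho]\,\|\,\psi[\rho])\le K_0+\tfrac12\mathbb E|F\beta+f|^2,$$
where $K_0=K(\mathcal N(0,V)\|\mathcal N(0,\tilde V))\ge0$, $F=\tilde V^{-1/2}\delta T$ and $f=\tilde V^{-1/2}\delta d$.

With $\|\cdot\|_2$ the Hilbert–Schmidt norm, we have $|Fb+f|^2\le(1+\varepsilon)(|b|^2\|F\|_2^2/\varepsilon+|f|^2)$. Therefore
$$\mathbb E|F\beta+f|^2\le(u-v^{-1})\|F\|_2^2+|Fb+f|^2\le(1+\varepsilon)\big[(v-v^{-1})\|F\|_2^2+|f|^2\big].$$
By Eq. (18), $\mathcal D_v(\phi\|\psi)=K_0+\frac12[(v-v^{-1})\|F\|_2^2+|f|^2]$, which proves the first claim. For $b=0$, let $\varepsilon\to0$. $\square$

*Proof of Theorem 5.* Continuity follows from Eq. (14) and $V>0$. Since $s>0$, Eq. (18) vanishes only for $\psi=\phi$. So Lemma 6 gives (GC1).

Let $\Phi$ be real and let $\psi=(\tilde T,\tilde N,\tilde d)$ be a real kernel. We claim that $\Phi(\psi)$ is a real kernel. For all large $\lambda$, the triple $(\tilde T,\tilde N+\lambda I,\tilde d)$ is a real channel, so its image satisfies Eq. (2). By Eq. (5), $T'$ and $d'$ do not depend on $\lambda$, and $N_{12}'$ is affine in $\lambda$. Thus Eq. (2) also holds at $\lambda=0$.

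Put $\rho=(\phi_1\otimes{\rm id})(\omega_\mu)$. Lemma 6 and the monotonicity of $K$ under the random map $\phi_2$ give
$$\mathcal I_\mu^{GC}(\Phi(\phi))\le\mathcal D_\mu(\Phi(\phi)\|\Phi(\psi))\le K(\phi[\rho]\,\|\,\psi[\rho]).$$
The modes of $\rho$ entering the channel have mean $b$ and CM $\mu BB^{\rm T}+X\le g\mu I$. Applying Lemma 7 with $u=g\mu$ and minimizing over $\psi$ proves Eqs. (16) and (17). For passive $\Phi$, Eq. (16) is (GC2). $\square$

For a constant channel with output $\rho(d,\nu)$, Eq. (15) becomes
$$\mathcal J(\rho)=\frac12\ln\frac{\det\nu_{11}\,\det(\nu_{22}+d_2d_2^{\rm T})}{\det\nu}.$$
This is a continuous imaginarity measure of Gaussian states, and $1-e^{-2\mathcal J}$ agrees with the measure of Ref. [3] when $d_2=0$. Ref. [4] raised the question of quantifying how much imaginarity a Gaussian channel can generate. For $\mathcal J$, with a reference system allowed, the answer is explicit.

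**Theorem 8.** *Let $\rho$ range over the real Gaussian states, on any number of modes, whose first $n$ modes have zero mean and CM at most $\mu I$. Then*
$$\max_\rho\mathcal J\big((\phi\otimes{\rm id})(\rho)\big)=\tfrac12\ln\Lambda_1,$$
*and the maximum is attained at $\omega_\mu$.*

*Proof.* By Lemma 6 and its proof with $T=0$, $\mathcal J$ is the least relative entropy from the Wigner function to a real normal law. Let $\psi$ be the optimal covariant real kernel for $\phi$. Then $\psi[\rho]$ is real, so Lemma 7 gives $\mathcal J\le\mathcal D_\mu(\phi\|\psi)=\frac12\ln\Lambda_1$.

For $\rho=\omega_\mu$, take Schur complements with respect to the reference modes. The three determinants in $\mathcal J$ become $\mu^n\det(V_{11}+sT_{12}T_{12}^{\rm T})$, $\mu^n\det M$ and $\mu^{2n}\det V$, which gives equality. $\square$

**A measure for all real superchannels with memory**

Both $\Lambda_1$ and $\Lambda_2$ are rational functions of $\mu$ that are at least $1$ for $\mu>1$. Hence $\min\{\Lambda_1,\Lambda_2\}\sim C\mu^\kappa$ as $\mu\to\infty$, for some $C=C(\phi)>0$ and some integer $\kappa=\kappa(\phi)\ge0$.

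**Theorem 9.** *The function*
$$\mathcal I_\infty^{GC}(\phi)=\begin{cases}1-1/C,&\kappa=0,\\ 1+\kappa,&\kappa\ge1,\end{cases}$$
*is an imaginarity measure for $\mathcal{RGSC}_n^{\rm all}$. If $N>0$, then*
$$\kappa=\min\{\operatorname{rank}T_{21}+\operatorname{rank}T_{12},\ \operatorname{rank}(T_{21},T_{22})\},$$
*and if moreover $\kappa=0$, then $C=\det N_{11}\det(N_{22}+d_2d_2^{\rm T})/\det N$.*

*Proof.* Lemma 7 with $\rho=\omega_\mu$ and $u\ge\mu$ shows that $\mathcal I_\mu^{GC}$ is nondecreasing in $\mu$. So $\mathcal I_\infty^{GC}(\phi)=0$ exactly when all $\mathcal I_\mu^{GC}(\phi)$ vanish. This is (GC1).

Divide Eq. (17) by $\ln\mu$, let $\mu\to\infty$, and then let $\varepsilon\to0$. This gives $\kappa(\Phi(\phi))\le\kappa(\phi)$, which proves (GC2) when $\kappa(\phi)\ge1$. When $\kappa(\phi)=0$, the same limits without the division give $C(\Phi(\phi))\le C(\phi)$.

Finally, suppose $N>0$. Then $V\to N$. If $P_\mu$ tends to a positive definite matrix, $\det(P_\mu+sGG^{\rm T})$ has exact order $\mu^{\operatorname{rank}G}$. Inserting this into Eq. (14) gives the two formulas. $\square$

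**When a continuous measure exists**

The measure $\mathcal I_\infty^{GC}$ is discontinuous, and we now show that this cannot be avoided. Let $\mathcal P\subseteq\mathcal{RGC}_n$ contain the identity and be closed under composition. Let $\mathcal{FO}_{\mathcal P}$ consist of the superchannels $\phi\mapsto\phi_2\circ\phi\circ\chi$ with $\chi\in\mathcal P$ and $\phi_2\in\mathcal{RGC}_n$.

**Theorem 10.** *A continuous imaginarity measure for $\mathcal{FO}_{\mathcal P}$ exists if and only if the mean photon number of $\chi(|0\rangle\langle0|)$ is bounded over $\chi\in\mathcal P$.*

*Proof.* For $\chi=(B,X,b)$, this photon number is $[\operatorname{Tr}(BB^{\rm T}+X)+|b|^2-2n]/4$.

If it is bounded, $\mathcal P$ has compact closure in $\mathcal{GC}_n$. Then
$$\mathcal I(\phi)=\sup_{\chi\in\mathcal P}\mathcal I_\mu^{GC}(\phi\circ\chi)$$
is the maximum of a jointly continuous function over a compact set, so it is finite and continuous. It satisfies (GC1) because $\mathcal P$ contains the identity and compositions of real channels are real. It satisfies (GC2) because real post-processing is passive and $\mathcal P$ is closed under composition.

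If it is unbounded, there are $\chi_k=(B_k,X_k,b^{(k)})\in\mathcal P$ and a coordinate vector $e$ such that
$$r_k^2:=|B_k^{\rm T}e|^2+e^{\rm T}X_ke+(e^{\rm T}b^{(k)})^2\to\infty.$$
Let $f$ have entries $1$ at $\hat Q_1$ and $\hat P_1$, and $0$ elsewhere. As $e^{\rm T}\Omega e=0$, the triple $\theta_k=(r_k^{-1}fe^{\rm T},I,0)$ is a channel. It tends to the real channel $(0,I,0)$. On the other hand,
$$\theta_k\circ\chi_k=(fa_k^{\rm T},\ I+x_kff^{\rm T},\ y_kf),\qquad x_k\ge0,\quad|a_k|^2+x_k+y_k^2=1.$$
Along a subsequence, this converges to a channel $\theta_*$ with parameters $a,x,y$ obeying the same relation. It sends the vacuum to $\rho(yf,\,I+(|a|^2+x)ff^{\rm T})$, which is not real. A continuous measure would therefore satisfy
$$0<\mathcal I(\theta_*)=\lim\mathcal I(\theta_k\circ\chi_k)\le\lim\mathcal I(\theta_k)=0,$$
a contradiction. $\square$

Taking $\mathcal P=\mathcal{RGC}_n$ shows that no measure for $\mathcal{RGSC}_n^{\rm all}$ is continuous. The argument also applies to the measure $\mathcal I_s^{GC}(\phi)=\sup_{\rho\ {\rm real}}\mathcal I^G(\phi(\rho))$ of Ref. [4], which cannot increase under real pre-processing. Hence $\mathcal I_s^{GC}$ is discontinuous for every choice of the state measure $\mathcal I^G$.

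**Example 11.** Consider the one-mode shear gate $\phi_\lambda$, with $T=\begin{pmatrix}1&0\\\lambda&1\end{pmatrix}$, $N=0$ and $d=0$.

Equation (15) gives $\mathcal I_\mu^{GC}(\phi_\lambda)=\frac12\ln(1+\mu^2\lambda^2)$. The real squeezers $B=A^{-1}={\rm diag}(g^{1/2},g^{-1/2})$ have gain $g$ and turn $\phi_\lambda$ into $\phi_{g\lambda}$. So Eq. (16) is attained for every $g\ge1$ and $\mu>1$.

Conversely, suppose a real superchannel turns $\phi_\lambda$ into $\phi_{\lambda'}$, where $0<\lambda\le\lambda'$. By Eqs. (5) and (9), $\lambda'=A_{22}(\lambda B_{11}+B_{21})$, so $A_{22}\neq0$. Then $b_2=0$ by Eq. (10), and $0=d_2'=A_{22}\lambda b_1$ gives $b=0$. Equation (16) now yields $g\ge\lambda'/\lambda$. Thus the least gain for this conversion is exactly $\lambda'/\lambda$, however much memory is available.

**Example 12.** We compare $\mathcal I_\mu^{GC}$ with the measures of Ref. [4], where
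$$\mathcal I_c^{GC}=\|T_{21}\|_{\rm Tr}+\|T_{12}\|_{\rm Tr}\|T_{22}\|_{\rm Tr}+\|N_{12}\|_{\rm Tr}+\|d_2\|_1$$
and $\mathcal I_d^{GC}$ is the number of nonzero terms in this sum.

Let $n=1$. Split the input on a balanced beam splitter with vacuum, and send one arm through the channel. Output the position of the stored arm and the momentum of the channel output, with added noise $I$. This superchannel has $b=c=0$ and
$$A={\rm diag}(0,1),\quad B=\tfrac1{\sqrt2}I,\quad D={\rm diag}(\tfrac1{\sqrt2},0),\quad X=\tfrac12I,\quad Z={\rm diag}(-\tfrac12,0),\quad Y={\rm diag}(\tfrac32,1).$$
It is passive, and it is real by Theorem 2. With $d=d'=0$, it maps
$$T=\begin{pmatrix}0&0\\1&0\end{pmatrix},\ N=I\qquad\text{to}\qquad T'=\frac1{\sqrt2}\begin{pmatrix}1&0\\1&0\end{pmatrix},\ N'=\frac12\begin{pmatrix}3&-1\\-1&5\end{pmatrix}.$$
In $\mathcal I_s^{GC}$ we use the state measure of Ref. [3], which equals $\nu_{12}^2/(\nu_{11}\nu_{22})$, plus $1$ if $d_2\ne0$. The values are:

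| | $\mathcal I_s^{GC}$ | $\mathcal I_d^{GC}$ | $\mathcal I_c^{GC}$ | $\exp(2\mathcal I_\mu^{GC})$ |
|---|---|---|---|---|
| before | $1$ | $1$ | $1$ | $\mu$ |
| after | $2$ | $2$ | $(1+\sqrt2)/2$ | $\mu-\dfrac{(11\mu+5)(\mu-1)}{14\mu+10}$ |

So none of the three earlier measures remains monotone once memory is allowed, whereas $\mathcal I_\mu^{GC}$ decreases.

For $n\ge2$, $\mathcal I_c^{GC}$ can also increase within the restricted class $\|A\|=1$ of Ref. [4]. Follow the displacement channel with $d_2=(1,0,\dots,0)^{\rm T}$ by a real balanced beam splitter. Then $\|d_2\|_1$ grows from $1$ to $\sqrt2$. Theorem 6(2) of Ref. [4] therefore needs the Euclidean norm in place of the $l_1$-norm.

## IV. Long-time evolution of imaginarity for Gaussian channels

Continuity allows us to read off long-time behavior from the limiting channel. We apply this to the Quantum Brownian Motion channel studied in Ref. [4]. Its master equation is [14]
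$$\dot\rho=-i[H_0,\rho]-i\gamma(t)[\hat q,\{\hat p,\rho\}]-\Delta(t)[\hat q,[\hat q,\rho]]+\Pi(t)[\hat q,[\hat p,\rho]],\tag{19}$$
where $\hat q=\hat Q/\sqrt2$, $\hat p=\hat P/\sqrt2$ and $H_0=\omega_0(\hat q^2+\hat p^2)/2$. Taking first and second moments shows that the channel $\phi(t)$ has $d=0$ and
$$\dot T=LT,\qquad\dot N=LN+NL^{\rm T}+R,\tag{20}$$
with $T(0)=I$, $N(0)=0$ and
$$L=\begin{pmatrix}0&\omega_0\\-\omega_0&-2\gamma\end{pmatrix},\qquad R=\begin{pmatrix}0&2\Pi\\2\Pi&4\Delta\end{pmatrix}.$$

**Theorem 13.** *Let the channels $\phi(t)$ solve Eq. (19), with continuous coefficients converging to $\gamma_\infty>0$, $\Delta_\infty$ and $\Pi_\infty$. Then $\phi(t)$ converges to a real Gaussian channel. In particular, $\mathcal I_\mu^{GC}(\phi(t))\to0$ and $\mathcal I_c^{GC}(\phi(t))\to0$, whatever the temperature.*

*Proof.* We use a standard stability fact. Suppose $\dot y=G(t)y+h(t)$ has continuous, convergent coefficients, and all eigenvalues of $G_\infty$ have negative real part. Then $y\to-G_\infty^{-1}h_\infty$.

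The matrix $L_\infty$ has negative trace and positive determinant. So its eigenvalues, and those of the map $N\mapsto L_\infty N+NL_\infty^{\rm T}$, have negative real part. Hence $T\to0$ and $N\to N_\infty$, where $L_\infty N_\infty+N_\infty L_\infty^{\rm T}+R_\infty=0$. The $(1,1)$ entry of this equation is $2\omega_0(N_\infty)_{12}=0$. As $\mathcal{GC}_n$ is closed, $(0,N_\infty,0)$ is a real channel, and continuity completes the proof. $\square$

This agrees with the known absence of position–momentum correlations in the equilibrium state of a damped oscillator [15]. In contrast, Ref. [4] reports a nonzero plateau of $\mathcal I_c^{GC}$ at high temperature. The matrices $T,N$ used there solve Eq. (20) with different coefficients,
$$L=\omega_0\Omega-\gamma I,\qquad R=\begin{pmatrix}2\Delta&-\Pi\\-\Pi&0\end{pmatrix},$$
in which the drift is approximated by a damped rotation. The stationary equation then gives
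$$(N_\infty)_{12}=-\frac{\omega_0\Delta_\infty+\gamma_\infty\Pi_\infty}{2(\omega_0^2+\gamma_\infty^2)}.$$

Consider the high-temperature Ohmic bath of Ref. [4], with coupling $\alpha$, cutoff $\omega_c=1$, $x=\omega_c/\omega_0$ and $\vartheta=k_B\mathcal T/\hbar\omega_c$. It has $\Delta_\infty=\pi\alpha^2\vartheta e^{-1/x}$. To leading order in $\alpha$, the plateau is therefore $\frac\pi2\alpha^2\vartheta xe^{-1/x}$. For $\alpha=0.03$, $\vartheta=100$ and $x=0.5,0.7,0.9$, this formula gives approximately $0.010$, $0.024$ and $0.042$, which are the values reported there. The plateau thus comes from the approximate solution and is absent for Eq. (19) itself.

## V. Conclusion and Discussion

We have constructed an imaginarity measure $\mathcal I_\mu^{GC}$ for $n$-mode Gaussian channels that is explicit, faithful, continuous and monotone under all real superchannels of Ref. [4]. We also characterized the real Gaussian superchannels with arbitrary pre-processing and memory. Among these, $\mathcal I_\mu^{GC}$ is monotone under the passive ones and $\mathcal I_\infty^{GC}$ is monotone under all of them. By Theorem 10, no measure combines continuity with monotonicity under the whole class.

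Several questions remain open. Our measures give necessary conditions for channel conversion, which are tight for shear gates, but we have not found a complete set of monotones. The criterion of Theorem 10 concerns memoryless free operations, and its analogue with memory is not settled here. Finally, $\mathcal I_\mu^{GC}$ relies on the positivity of Wigner functions, so non-Gaussian processing will require other tools.
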